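\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Fla}{{\mathcal F\ell}_G}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\he}{\operatorname{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\sR}{\mathsf R}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\QH}{QH}
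\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Quantum $K$-theory of affine flag manifolds]{Quantum $K$-theory of affine flag manifolds and the relativistic periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mare and Mihalcea defined quantum Chevalley operators on the cohomology of the affine flag manifold $\Fla$ and proved that they commute modulo $q^c$, where $c$ is the imaginary coroot. We lift their theorem to equivariant $K$-theory and remove the truncation, in all Lie types. To every affine weight we attach a difference operator, given by an explicit ordered product over the walls of a hyperplane arrangement. Real walls contribute quantum Bruhat operators and imaginary walls contribute basic exponential series. These operators commute exactly, and they determine two rings. The first deforms the whole equivariant $K$-theory of $\Fla$, localized at the imaginary roots; this localization cannot be avoided. The second deforms the quantum $K$-theory of $G/B$ by an affine parameter $q_0$. Its structure constants are polynomials, and its relations are commuting Hamiltonians of a relativistic periodic Toda lattice.
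\end{abstract}

\maketitle

\section{Introduction}

Fix a simple, simply connected complex group $G$ of rank $n$ with a Borel subgroup $B$, and write $\Fla$ for its affine flag manifold. Kim \cite{Kim} described the quantum cohomology of $G/B$ by the open Toda lattice, and Guest and Otofuji \cite{GO} predicted that the periodic lattice plays the same role for $\Fla$. Mare and Mihalcea \cite{MM} used curve neighborhoods to define quantum Chevalley operators $\Lambda_0,\dots,\Lambda_n$ on $\mathrm H^*(\Fla)[q_0,\dots,q_n]$. Let $c=\alpha_0^\vee+\sum_{i=1}^n m_i\alpha_i^\vee$ be the imaginary coroot. Their main theorem \cite[Theorem 1.1]{MM} says that the $\Lambda_i$ commute modulo $q^c$ and preserve the subring generated by divisors, and that the $\Lambda_i-m_i\Lambda_0$ commute and preserve a copy $\mathrm e_1^*\mathrm H^*(G/B)$ of $\mathrm H^*(G/B)$. This gives a quantum product modulo $q^c$ on the divisor subring, and a deformation $\QH^*_\af(G/B)$ of $\QH^*(G/B)$. The $\Lambda_i$ themselves do not commute, even for $\mathrm{SL}_2$.

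For $G/B$ the theory has been extended to $K$-theory. The Toda operators become difference operators \cite{GL,BF}; see \cite{qT} for a recent presentation of $\QK_T(G/B)$ in the classical types. A Chevalley formula was conjectured by Lenart and Postnikov \cite{LP} and proved by Lenart, Naito and Sagaki \cite{LNS}, building on work of Kato \cite{Ka}. For $\Fla$ there is a Chevalley formula without quantum parameters \cite{LS}. There are also results on scalar $J$-functions, in cohomology \cite{Br} and, in type $A$, in $K$-theory \cite{BF,DK}. We know of no earlier quantum Chevalley formula or quantum product for $K(\Fla)$.

In this paper we construct both, for every $G$ and to all orders in $q^c$. The theorem of Mare and Mihalcea is recovered from the terms of first order.

\subsection{Statement of results}
Let $\lambda_0,\dots,\lambda_n$ be the affine fundamental weights, $\delta$ the imaginary root, and $P_\af=\bigoplus\Z\lambda_i\oplus\Z\delta$. The \emph{level} of $\lambda$ is $\pr\lambda c$. The weight lattice $P$ of $G$ is embedded in level zero by $\omega_i=\lambda_i-m_i\lambda_0$. Put
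\[
R=\Z[P_\af],\qquad p=e^\delta,\qquad R_\delta=R[(1-p^k)^{-1}:k\ge1].
\]
The equivariant $K$-theory of $\Fla$ is $K_R=\prod_{w\in W_\af}R\,\cO^w$, where the $\cO^w$ are the Schubert classes, and we set $K_{R_\delta}=\prod R_\delta\,\cO^w$. Let $L_\lambda$ be the class of the line bundle of weight $\lambda$. Let $q=(q_0,\dots,q_n)$, let $z$ be one more variable, and define shift operators by $\tau_\lambda(q^d)=z^{\pr\lambda d}q^d$.

Consider in $P_\af\otimes\mathbb R$ the \emph{real walls} $\pr x{\beta^\vee}=k$, for $\beta$ a positive real root, and the \emph{imaginary walls} $\pr xc=k$, where $k\in\Z$. To a real wall with $k=0$ we attach $1-B_\beta$, where $B_\beta$ follows the edges with label $\beta$ in the affine quantum Bruhat graph. To a point $x$ of the imaginary wall of level zero we attach
\begin{equation}\label{eq:theta}
\Theta_x=\prod_{\alpha\text{ long}}\exp_p\bigl(p^{\lceil\pr x{\alpha^\vee}\rceil}q^cA_{\alpha^\vee}\bigr),
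\qquad \exp_p(u)=\sum_{k\ge0}\frac{u^k}{(1-p)\cdots(1-p^k)}.
\end{equation}
Here $\alpha$ runs over the long roots of $G$ of both signs, and $A_\xi$ is length-additive right multiplication by the translation $t_\xi$. The remaining walls are treated by periodicity. Multiplying these operators along a path from near $0$ to near $\lambda$ gives a difference operator $Y_\lambda$ on $K_{R_\delta}[z^{\pm1}][[q]]$, with shift $\tau_\lambda$. The precise definition is in \S\ref{s:ops}.

\begin{thm}\label{T:main}
The operators $Y_\lambda$, $\lambda\in P_\af$, have the following properties.
\begin{itemize}
\item[(a)] $Y_\lambda Y_\mu=Y_{\lambda+\mu}$ for all $\lambda,\mu$; in particular they commute. At $q=0$ the operator $Y_\lambda$ is multiplication by $L_\lambda$. Moreover $Y_{-\lambda_i}(1)=L_{-\lambda_i}$ for $0\le i\le n$.
\item[(b)] Every $Y_\lambda$ is defined over $R$ modulo $q^c$, and for $\mu\in P$ the operator $Y_\mu$ itself is defined over $R$. In both cases they act on non-equivariant $K$-theory.
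\item[(c)] Every $Y_\lambda$ preserves $K^\#[z^{\pm1}][[q]]$, where $K^\#\subset K_{R_\delta}$ is the subalgebra generated by line bundles.
\item[(d)] For $\mu\in P$, the non-equivariant operator $Y_\mu$ preserves $\mathrm e_1^*K(G/B)[z^{\pm1}][[q]]$.
\item[(e)] Substitute $e^\nu\mapsto\exp(\epsilon\nu)$, $z\mapsto\exp(\epsilon\hbar)$ and $q_i\mapsto\epsilon^2q_i$. Then
\[
Y_\lambda=1+\epsilon\Bigl(\hbar\partial_\lambda+\Lambda_\lambda+\pr\lambda c\,\frac{q^c}{\delta}\sum_{\alpha\text{ \rm long}}D_{t_{\alpha^\vee}}\Bigr)+O(\epsilon^2).
\]
Here $\partial_\lambda q^d=\pr\lambda dq^d$, the $D_w$ are the divided difference operators, and
\[
\Lambda_\lambda=\lambda+\sum_{\ell(s_\beta)=2\he(\beta^\vee)-1}\pr\lambda{\beta^\vee}q^{\beta^\vee}D_{s_\beta}.
\]
\end{itemize}
\end{thm}

By \cite[\S6]{MM}, $\Lambda_{\lambda_i}$ acts on $\mathrm H^*(\Fla)$ as $\Lambda_i$. The coefficient of $\epsilon^2$ in $[Y_\lambda,Y_\mu]=0$ says that the first order terms in (e) commute. Their last summand vanishes modulo $q^c$, and it vanishes in level zero. These are the two commutativity statements of \cite{MM}. The second one, for which Mare and Mihalcea asked for an independent explanation, holds because a path of constant level crosses no imaginary wall.

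The operators determine a product on all of $K$-theory, and not only on $K^\#$. We call a product \emph{continuous} if each coefficient of $\phi\star\psi$ involves only finitely many coefficients of $\phi$ and $\psi$.

\begin{thm}\label{T:ring}
Set $z=1$. There is a unique continuous, commutative, associative $R_\delta[[q]]$-bilinear product $\star$ on $K_{R_\delta}[[q]]$ with unit $1$ such that $L_{-\lambda_i}\star\psi=Y_{-\lambda_i}(\psi)$ for all $i$ and $\psi$. At $q=0$ it is the tensor product. Write $\cO^u\star\cO^v=\sum N_{u,v}^{w,d}q^d\cO^w$.
\begin{itemize}
\item[(a)] If $q^c$ does not divide $q^d$, then $N_{u,v}^{w,d}\in R$. Thus $\star$ makes the whole non-equivariant group $K(\Fla)[[q]]/\langle q^c\rangle$ a ring.
\item[(b)] The product is already determined by requiring that the level zero operators $Y_\mu$, $\mu\in P$, be multiplication operators.
\item[(c)] For every $k\ge1$, some $N_{s_0,v}^{w,kc}$ has a pole when $p$ is a primitive $k$-th root of unity.
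\end{itemize}
\end{thm}

The operators in (b) do not involve \eqref{eq:theta}. So they force both the imaginary correction to the Chevalley formula and every denominator of $R_\delta$.

To describe the second ring, put
\begin{equation}\label{eq:u}
\Delta_\mu=\prod_{i=0}^n\ \prod_{k=1}^{\pr\mu{\alpha_i^\vee}}(1-z^kq_i),\qquad u_\mu=\Delta_\mu\tau_\mu\qquad(\mu\in P),
\end{equation}
where empty products equal $1$. The $\Z[z^{\pm1}][q]$-span $\cA$ of the $u_\mu$ is a ring of difference operators, and $\cA_1=\cA/\langle z-1\rangle$ is commutative. Let $\chi_1,\dots,\chi_n$ be the fundamental characters of $G$.

\begin{thm}\label{T:toda}
The operators $Y_\mu$, $\mu\in P$, define a commutative, associative product $\star_\af$ on $\QK_{T,\af}(G/B):=K_T(G/B)[q_0,\dots,q_n]$, with no completion.
\begin{itemize}
\item[(a)] At $q_0=0$ it is the product of $\QK_T(G/B)$. Non-equivariantly and over $\Q$, its associated graded ring is $\QH^*_\af(G/B)$.
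\item[(b)] There are commuting, algebraically independent operators $H_1,\dots,H_n\in\cA$ such that
\[
\QK_{T,\af}(G/B)\cong\bigl(R(T)\otimes\cA_1\bigr)/\langle H_1-\chi_1,\dots,H_n-\chi_n\rangle .
\]
Each $H_i$ equals $\sum_{\mu\in W\omega_i}u_\mu$ plus a combination of $u_\nu$ with $|\nu|<|\omega_i|$. These extra terms are absent if $\omega_i$ is minuscule.
\end{itemize}
\end{thm}

In type $A$ the $H_i$ are the Hamiltonians of the periodic relativistic Toda lattice of Ruijsenaars \cite{Ru}. In every type the algebra they generate degenerates to the dual periodic Toda lattice of \cite{MM} (Remark \ref{r:limit}). Polynomiality in $q$ is the affine counterpart of the finiteness theorem of \cite{ACT,Ka}.

The main step is to show that the product along a path depends only on its endpoints. We first attach to each chamber a twisted action of the simple reflections, and show that wall crossing intertwines these actions. It then suffices to test the monodromy around a face of codimension two on one vector. If finitely many walls meet along the face, we use the Yang--Baxter equation of Brenti, Fomin and Postnikov \cite{BFP}. If infinitely many meet, that equation can fail, and the functional equation of $\exp_p$ cancels the defect.

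Several ideas are borrowed. Ordered products of quantum Bruhat operators along alcove paths come from \cite{LP,LNS}. Infinite products of $R$-matrices over affine roots, in level zero directions, go back to Cherednik \cite{Ch}. Writing a quantum difference equation as a product of wall crossings between bases that depend on a slope follows Okounkov and Smirnov \cite{OS}. Passing from commuting operators to a ring follows \cite{MM}. Our constructions are algebraic: we do not identify the $N_{u,v}^{w,d}$ with invariants of moduli spaces of curves in $\Fla$, and we do not compare the $H_i$ with the operators that Etingof \cite{Et} obtained from quantum affine algebras.

\section{Preliminaries}

Here we collect what we need about affine roots and about $K(\Fla)$. Unexplained notation is that of \cite[\S2]{MM}.

\subsection{Affine roots}
Let $\Pi\supset\Pi^+$ be the roots and positive roots of $G$, and $W$ its Weyl group. In simply laced types all roots count as long. The group $W_\af$ is the semidirect product of $W$ and the translations $t_\xi$, for $\xi$ in the coroot lattice, where $t_\xi\mu=\mu-\pr\mu\xi\delta$ for $\mu$ of level zero. We have
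\begin{equation}\label{eq:transl}
s_{\delta-\alpha}s_\alpha=t_{\alpha^\vee}\quad(\alpha\in\Pi),\qquad \ell(t_\xi)=\sum_{\alpha\in\Pi^+}|\pr\alpha\xi| .
\end{equation}
In particular $\ell(t_\xi)$ is constant on $W$-orbits. As in \cite{HP}, a positive real root $\beta$ is called \emph{quantum} if $\ell(s_\beta)=2\he(\beta^\vee)-1$. The next lemma is a variant of results in \cite[\S6, \S8]{MM}.

\begin{lemma}\label{l:quantum}
{\rm(a)} Every positive real root satisfies $\ell(s_\beta)\le2\he(\beta^\vee)-1$.

{\rm(b)} A quantum root either lies in $\Pi^+$ or equals $\delta-\alpha$ with $\alpha\in\Pi^+$ long.

{\rm(c)} If $\alpha\in\Pi^+$ is long, then $\alpha$ and $\delta-\alpha$ are quantum, and $\ell(t_{\pm\alpha^\vee})=\ell(s_\alpha)+\ell(s_{\delta-\alpha})=2\he(c)-2$.
\end{lemma}

\begin{proof}
If $\beta$ is not simple, choose $i$ with $\pr{\alpha_i}{\beta^\vee}\ge1$. Then $\ell(s_\beta)\le\ell(s_{s_i\beta})+2$ and $\he(s_i\beta^\vee)=\he(\beta^\vee)-\pr{\alpha_i}{\beta^\vee}$, so (a) follows by induction. If $\beta$ is quantum, this also shows that $s_i\beta$ is quantum and $\pr{\alpha_i}{\beta^\vee}=1$. For short $\beta$ the last equality forces $\alpha_i$ to be short. Since $\alpha_0$ is long, every short quantum root lies in $\Pi^+$.

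Now let $\{\beta,\gamma\}=\{\alpha,\delta-\alpha\}$ with $\alpha\in\Pi^+$. The root $\eta=\beta+j\delta$ has reflection $(s_\beta s_\gamma)^js_\beta$ and coroot $(j+1)\beta^\vee+j\gamma^\vee$. By (a), $\ell(s_\eta)\le2\he(\eta^\vee)-(2j+1)$, so $\eta$ is not quantum for $j\ge1$. This proves (b). If $\alpha$ is long, then $\beta^\vee+\gamma^\vee=c$, and $\alpha$ is conjugate to the highest root $\theta$. Hence
\[
2\he(c)-2=2\he(\theta^\vee)=\ell(t_{\pm\alpha^\vee})\le\ell(s_\beta)+\ell(s_\gamma)\le2\he(c)-2,
\]
which proves (c).
\end{proof}

\subsection{The $K$-theory of affine flag manifolds}\label{ss:K}
We use the description of Kostant and Kumar \cite{KK}, in the conventions of \cite{LSS}. Let $\F$ be the fraction field of $R$. In the twisted group ring $\F\rtimes W_\af$ put
\[
T_i=(1-e^{\alpha_i})^{-1}(s_i-1).
\]
These elements satisfy $T_i^2=-T_i$ and the braid relations. So $T_w$ is defined for $w\in W_\af$, and $\K=\bigoplus RT_w$ is a subring containing $W_\af$. Put $\K_\delta=\bigoplus R_\delta T_w$. The ring $\F\rtimes W_\af$ acts on $\F$, the subring $\K$ preserves $R$, and $T_w(1)=0$ for $w\ne\id$.

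Extend each function $\psi:W_\af\to\F$ to a left $\F$-linear form on $\F\rtimes W_\af$. For a ring $R\subset A\subset\F$, let $K_A$ consist of the $\psi$ with $\psi(T_w)\in A$ for all $w$. Then $K_A=\prod A\,\cO^w$, where $\cO^w(T_v)=\delta_{vw}$. With pointwise multiplication, $K_R$ is the $K$-theory of $\Fla$, equivariant for the maximal torus of the Kac--Moody group. We let $e^\lambda$ stand for the character of weight $-\lambda$, so that
\[
L_\lambda(w)=e^{w\lambda},\qquad \cO^{s_i}=1-e^{\lambda_i}L_{-\lambda_i}.
\]
Setting $e^\lambda=1$ in the coefficients gives $K(\Fla)=\prod\Z\,\cO^w$.

The formula $(a\bullet\psi)(b)=\psi(ba)$ defines an $\F$-linear action of $\F\rtimes W_\af$ on $K_\F$, and $\K$ preserves each $K_A$. For $f\in\F$ let $L(f)$ be the function $w\mapsto w(f)$. Then
\begin{equation}\label{eq:L}
f\bullet\psi=L(f)\psi,\qquad a\bullet L(f)=L(a(f)).
\end{equation}
Line bundles do not generate $K_R$, but they do so in codimension one:

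\begin{lemma}\label{l:dense}
Let $A=R_{\mathfrak p}$ for a prime $\mathfrak p$ of height one, and let $I\subset W_\af$ be finite. Every $\psi\in K_A$ agrees on $I$ with an $A$-linear combination of the $L_\lambda$.
\end{lemma}

\begin{proof}
The group $\Gamma=\{\nu\in P_\af:e^\nu-1\in\mathfrak p\}$ has rank at most one. Write $w\sim w'$ if $w\lambda-w'\lambda\in\Gamma$ for all $\lambda\in P_\af$. If $w\sim w'$ and $w\ne w'$, then $v=w'w^{-1}$ fixes a hyperplane in $P_\af\otimes\mathbb R$. No nontrivial translation does so. Hence the image of $v$ in $W$ is a reflection and $v^2=\id$, so $v=s_\beta$ for a real root $\beta$. Since $\beta\in\Gamma$, this root is unique up to sign. Thus each equivalence class is a point or a pair $\{w,s_\beta w\}$.

If $w\not\sim w'$, then some $L_\lambda(w)-L_\lambda(w')$ is a unit of $A$. By the Chinese remainder theorem we may therefore assume that $I$ is one class, and only a pair needs an argument. Choose $\lambda$ with $\pr{w\lambda}{\beta^\vee}=1$. The functions $1$ and $e^{-w\lambda}L_\lambda$ restrict to $(1,1)$ and $(1,e^{-\beta})$, and these span all pairs in $A^2$ whose entries are congruent modulo $1-e^\beta$. The restriction of $\psi$ is such a pair, because $(1-e^\beta)^{-1}(s_\beta-1)$ is conjugate under $W_\af$ to some $T_i$ and so lies in $\K$.
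\end{proof}

\section{The affine quantum Chevalley operators in $K$-theory}\label{s:ops}

In this section we define the $Y_\lambda$ and prove Theorem \ref{T:main}. One ingredient, Theorem \ref{T:flat}, is proved in \S\ref{s:comm}.

\subsection{Wall crossing}
Let $M=\K_\delta[z^{\pm1}][[q]]$, regarded as a left module over $R_\delta[z^{\pm1}][[q]]$, and write $[w]$ for $T_w$. Put
\[
\deg(q^d[w])=2\he(d)-\ell(w).
\]
For a positive real root $\beta$ define a linear operator by
\[
C_\beta[w]=\begin{cases}[ws_\beta]&\text{if }w\beta<0,\\ q^{\beta^\vee}[ws_\beta]&\text{if }w\beta>0.\end{cases}
\]
By Lemma \ref{l:quantum}(a) it raises degrees by at least one. Let $B_\beta[w]=C_\beta[w]$ if the degree goes up by exactly one, and $B_\beta[w]=0$ otherwise. The second case of $C_\beta$ contributes to $B_\beta$ only if $\beta$ is quantum. Note that $\Lambda_i$ is the transpose of $\sum_\beta\pr{\lambda_i}{\beta^\vee}B_\beta$.

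For $x\in P_\af\otimes\mathbb R$ put $X_x(q^d[w])=z^{-\pr xd}e^{wx}q^d[w]$. When $x\notin P_\af$ we enlarge the scalars to allow real exponents. If $\pr x{\beta^\vee}=k\in\Z$, then
\[
B_{\beta,k}:=X_x^{-1}B_\beta X_x
\]
depends only on $k$ and acts on $M$. Explicitly, $B_{\beta,k}[w]$ is $e^{kw\beta}B_\beta[w]$ with $q^{\beta^\vee}$ replaced by $z^kq^{\beta^\vee}$.

Let $A_\xi[w]=[wt_\xi]$ if $\ell(wt_\xi)=\ell(w)+\ell(t_\xi)$, and $A_\xi[w]=0$ otherwise. The product $A_\xi A_\zeta$ is $A_{\xi+\zeta}$ if $\ell(t_{\xi+\zeta})=\ell(t_\xi)+\ell(t_\zeta)$, and zero otherwise. So the $A_\xi$ span a commutative algebra, on which $W$ acts by automorphisms. Thus \eqref{eq:theta} makes sense for every $x$ of level zero. By Lemma \ref{l:quantum}(c), each $q^cA_{\alpha^\vee}$ in it raises degrees by two.

\begin{defn}
Suppose that $x$ lies on exactly one wall. Put
\[
\sR_x=\begin{cases}1-B_{\beta,k}&\text{if the wall is }\pr x{\beta^\vee}=k,\\
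X_{k\lambda_0}^{-1}\,\Theta_{x-k\lambda_0}\,X_{k\lambda_0}&\text{if the wall is }\pr xc=k.\end{cases}
\]
We attach $\sR_x$ to a \emph{downward} crossing at $x$, that is, one along which $\beta^\vee$ or $c$ decreases. We attach $\sR_x^{-1}$ to an upward crossing.
\end{defn}

For $\mu\in P_\af$ of level zero we have $X_\mu^{-1}q^cA_\xi X_\mu=p^{\pr\mu\xi}q^cA_\xi$. It follows that
\begin{equation}\label{eq:periodic}
\sR_{x+\lambda}=X_\lambda^{-1}\sR_xX_\lambda\qquad(\lambda\in P_\af).
\end{equation}

The walls are dense, so products of these operators are defined by truncation. Let $M_N$ be the span of the monomials $q^d[w]$ of degree at least $-N$, modulo those with $\he(d)>N$. It has finite rank, and each $\sR_x$ acts on it unipotently. Let $\Sigma_N$ be the finite set consisting of $\Pi^+$, the quantum roots, and the inversions of all elements of length at most $3N+1$. If $\beta\notin\Sigma_N$, then $B_\beta=0$ on $M_N$. The imaginary walls and the real walls with $\beta\in\Sigma_N$ form a locally finite, $P_\af$-invariant arrangement $\mathcal H_N$. Since $\Pi^+\subset\Sigma_N$, the operator $\sR_x$ is constant along each facet of $\mathcal H_N$.

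A piecewise linear path is \emph{generic} if its vertices lie on no wall and none of its points lies on two walls. Its \emph{transport} is the product of the operators attached to its crossings, the first crossing acting first. On each $M_N$ this is a finite product. These products are compatible as $N$ grows, so they define an automorphism of $M$.

\begin{thm}\label{T:flat}
The transport along a generic path from $x$ to $x'$ depends only on $x$ and $x'$.
\end{thm}

We denote it by $\cP(x',x)$.

\subsection{Twisted reflections}
Let $N_i[w]=[s_iw]$ if $s_iw>w$, and $N_i[w]=0$ otherwise. For $x$ on no real wall put $n_x(w)=\lfloor\pr{wx}{\alpha_i^\vee}\rfloor$ and
\begin{equation}\label{eq:sigma}
s_i^x(f[w])=s_i(f)\,e^{-n_x(w)\alpha_i}[w]+(1-e^{\alpha_i})\,s_i(f)\,N_i[w].
\end{equation}
Here $f$ is a scalar, and $s_i$ fixes $z$ and $q$. Directly from the definition,
\begin{equation}\label{eq:sigmaper}
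s_i^{x+\lambda}=X_\lambda^{-1}s_i^xX_\lambda\qquad(\lambda\in P_\af).
\end{equation}
The operator $s_i^x$ lowers degrees by at most one, so we test identities involving it on the elements of $M_N$ of degree greater than $-N$. There it is constant on the chambers of $\mathcal H_N$.

\begin{prop}\label{p:inter}
Let $x$ lie on exactly one wall, and let $x_+$ and $x_-$ lie above and below this wall, sufficiently close to $x$ for the given $N$. Then $\sR_x\,s_i^{x_+}=s_i^{x_-}\sR_x$. Consequently, the transport along any generic path from $x'$ to $x''$ intertwines $s_i^{x'}$ with $s_i^{x''}$.
\end{prop}

\begin{proof}
Suppose first that the wall is imaginary. By \eqref{eq:periodic} and \eqref{eq:sigmaper} we may assume that its level is zero, and we may replace both $x_\pm$ by $x$. Since $n_x(wt_\xi)=n_x(w)$, the operator $A_\xi$ commutes with the first summand of \eqref{eq:sigma}. It also commutes with $N_i$, because both composites send $[w]$ to $[s_iwt_\xi]$ if the three lengths add, and to zero otherwise. As $s_i$ fixes $p$, the claim follows.

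Now let the wall be $\pr x{\beta^\vee}=k$. Fix $w$ and put $v=ws_\beta$, $B=B_{\beta,k}$ and $y=e^{\alpha_i}$.

\emph{Case 1: $w\beta\ne\pm\alpha_i$.} The integers $n(w)$ and $n(v)$ are the same for $x_+$ and $x_-$. From $wx=vx+kw\beta$ we get $n(w)=n(v)+k\pr{w\beta}{\alpha_i^\vee}$, that is,
\[
s_i(e^{kw\beta})\,y^{-n(v)}=y^{-n(w)}e^{kw\beta}.
\]
Thus $B$ commutes on $[w]$ with the first summand of \eqref{eq:sigma}.

For the second summand, note that $w\beta$ and $s_iw\beta$ have the same sign. So the two composites give the same multiple of $[s_iv]$ whenever both are nonzero. Let $g(u)\ge1$ be the amount by which $C_\beta$ raises the degree of $[u]$, and let $\varepsilon(u)=\ell(s_iu)-\ell(u)=\pm1$. Then
\[
g(s_iw)=g(w)+\varepsilon(w)-\varepsilon(v).
\]
We have $N_iB[w]\ne0$ if and only if $g(w)=\varepsilon(v)=1$, and $BN_i[w]\ne0$ if and only if $g(s_iw)=\varepsilon(w)=1$. Since $g\ge1$ and $\varepsilon\le1$, each of these conditions implies the other.

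\emph{Case 2: $w\beta=\pm\alpha_i$.} We treat $w$ and $v$ together, and may assume that $w\beta=\alpha_i$. Then $v=s_iw>w$, $B[v]=y^{-k}[w]$ and $B[w]=by^k[v]$, where $b$ is $z^kq^{\beta^\vee}$ or $0$. Also
\begin{align*}
s_i^{x_+}[w]&=y^{-k}[w]+(1-y)[v],& s_i^{x_+}[v]&=y^{k+1}[v],\\
s_i^{x_-}[w]&=y^{1-k}[w]+(1-y)[v],& s_i^{x_-}[v]&=y^{k}[v].
\end{align*}
Using $s_i(y)=y^{-1}$, we find that both $(1-B)s_i^{x_+}$ and $s_i^{x_-}(1-B)$ act by
\[
[w]\mapsto y^{1-k}[w]+(1-y-b)[v],\qquad [v]\mapsto y^{k+1}[v]-y[w].\qedhere
\]
\end{proof}

\subsection{The operators $Y_\lambda$}
Let $x$ tend to $0$ inside the cone where all $\pr x{\alpha_i^\vee}>0$, avoiding the walls. For fixed $N$ it eventually stays in one chamber of $\mathcal H_N$. We then call $x$ \emph{small}.

\begin{defn}
For $\lambda\in P_\af$ put
\[
\cY_\lambda=\lim_{x\to0}X_\lambda\,\cP(x+\lambda,x),\qquad y_\lambda=\cY_\lambda[\id]\in\K_\delta[z^{\pm1}][[q]],\qquad Y_\lambda=\tau_\lambda\circ y_\lambda .
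\]
The operator $Y_\lambda$ acts on $K_{R_\delta}[z^{\pm1}][[q]]$ by $\psi\mapsto\tau_\lambda(y_\lambda\bullet\psi)$.
\end{defn}

For general small $x$ the segment from $x$ to $x+\lambda$ is generic, and we use it to compute. For $\beta\in\Sigma_N$ it crosses the wall $(\beta,k)$ upward if $0<k\le\pr\lambda{\beta^\vee}$, and downward if $\pr\lambda{\beta^\vee}<k\le0$. The same holds for the imaginary walls, with $c$ in place of $\beta^\vee$.

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) For small $x$, the integer $n_x(w)$ is $0$ if $s_iw>w$ and $-1$ otherwise. Hence $s_i^x$ is left multiplication by $s_i=1+(1-e^{\alpha_i})T_i$. By Proposition \ref{p:inter} and \eqref{eq:sigmaper}, $\cY_\lambda$ commutes with left multiplication by $s_i$. It is also $R_\delta$-linear and $M$ is torsion free, so it commutes with left multiplication by $\K_\delta$. Therefore $\cY_\lambda(a)=\tau_{-\lambda}(a)y_\lambda$ for all $a\in M$. Equivalently,
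\begin{equation}\label{eq:aY}
a\circ Y_\lambda=\tau_\lambda\circ\cY_\lambda(a).
\end{equation}
By \eqref{eq:periodic} and Theorem \ref{T:flat},
\[
\cY_\mu\cY_\lambda=\lim X_{\lambda+\mu}\,\cP(x+\lambda+\mu,x+\lambda)\,\cP(x+\lambda,x)=\cY_{\lambda+\mu}.
\]
Taking $a=y_\lambda$ in \eqref{eq:aY} for $\mu$ gives $Y_\lambda Y_\mu=\tau_{\lambda+\mu}\circ\cY_\mu(y_\lambda)=Y_{\lambda+\mu}$.

At $q=0$ every $\sR_x$ fixes $[\id]$, so $y_\lambda=e^\lambda$ there. By \eqref{eq:L}, $y_\lambda\bullet1=L(f)$, where $f$ is the coefficient of $[\id]$ in $y_\lambda$. Only the walls of simple roots can change the coefficient of $[\id]$. The segment from $x$ to $x-\lambda_i$ crosses one such wall, namely $(\alpha_i,0)$, and this is its first crossing. It sends $[\id]$ to $[\id]-q_i[s_i]$. Hence $f=e^{-\lambda_i}$ for $\lambda=-\lambda_i$.

(b) Denominators occur only at imaginary walls. There $\sR_x\equiv1$ modulo $q^c$, and for $\mu\in P$ the segment crosses no such wall.

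(c) This follows from \eqref{eq:L}, because $\K_\delta$ preserves $R_\delta$.

(d) Line bundles span $K(G/B)$, so $\mathrm e_1^*K(G/B)$ is the span of the $L_\nu$ of level zero \cite[\S4]{MM}. For $\mu\in P$, all exponentials in the coefficients of $y_\mu$ have level zero. Since the $T_i$ preserve levels, \eqref{eq:L} applies again.

(e) The substitution turns $T_i$ into $\epsilon^{-1}(D_i+O(\epsilon))$, where $D_i=\alpha_i^{-1}(1-s_i)$. So a monomial $q^d[w]$ of degree $r$ becomes $\epsilon^r(q^dD_w+O(\epsilon))$. Each $B_{\beta,k}$ raises the degree by one. The part of $\Theta_x$ of order $q^{kc}$ raises it by $2k$, and its coefficients have poles of order at most $k$ in $\epsilon$. To first order we may therefore add the contributions of single crossings to $[\id]$. An upward real crossing contributes $\epsilon q^{\beta^\vee}D_{s_\beta}$ if $\beta$ is quantum, and nothing otherwise. An upward imaginary crossing contributes $\epsilon\delta^{-1}q^c\sum D_{t_{\alpha^\vee}}$, because $1-p=-\epsilon\delta+O(\epsilon^2)$. Downward crossings contribute the negatives. The signed numbers of crossings are $\pr\lambda{\beta^\vee}$ and $\pr\lambda c$. Finally, $X_\lambda$ contributes $\epsilon\lambda$ and $\tau_\lambda$ contributes $\epsilon\hbar\partial_\lambda$.
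\end{proof}

\section{Two affine quantum $K$-theory rings}\label{s:rings}

We now pass from operators to products, first for $\Fla$ and then for $G/B$.

\subsection{A quantum product on $K(\Fla)$}

\begin{proof}[Proof of Theorem \ref{T:ring}]
With $z=1$, the $y_\lambda$ are commuting elements of $(\F\rtimes W_\af)[[q]]$ with constant terms $e^\lambda$. We claim that some $S$ in this ring, with constant term $1$, satisfies $S^{-1}y_\lambda S\in\F[[q]]$ for all $\lambda$. Suppose that this has been achieved for the monomials $q^d$ with $\he(d)<N$. Fix $w\ne\id$ and $d$ of height $N$, and let $a_\lambda\in\F$ be the coefficient of $q^dw$ in the conjugated $y_\lambda$. Commutativity gives
\[
a_\lambda(e^{w\mu}-e^\mu)=a_\mu(e^{w\lambda}-e^\lambda).
\]
Take $\mu$ regular dominant. Then $a_\lambda=f_{d,w}(e^{w\lambda}-e^\lambda)$ with $f_{d,w}\in\F$ independent of $\lambda$, and only finitely many $f_{d,w}$ are nonzero. Conjugation by $1+\sum f_{d,w}q^dw$ removes these terms, and the claim follows by induction. Multiplying $S$ on the right by the series $S^{-1}(1)\in\F[[q]]$, we may assume that $S\bullet1=1$.

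Define a product on $K_\F[[q]]$ by
\[
\phi\star\psi=S\bullet\bigl((S^{-1}\bullet\phi)(S^{-1}\bullet\psi)\bigr).
\]
It is continuous, commutative and associative, has unit $1$, and is the pointwise product at $q=0$. By \eqref{eq:L}, $S^{-1}y_\lambda S$ acts by pointwise multiplication, so
\begin{equation}\label{eq:mult}
Y_\lambda(1)\star\psi=Y_\lambda(\psi).
\end{equation}
For $\lambda=-\lambda_i$ this is the required Chevalley formula.

Next we locate the structure constants. Let $A=R_{\mathfrak p}$ with $\mathfrak p$ of height one, and let $J\subset\Z[q]$ be a monomial ideal containing a power of every $q_i$. Assume that $R_\delta\subset A$ or that $q^c\in J$. In either case the $Y_\lambda$ preserve $K_A[q]/J$. Take $\phi,\psi\in K_A$ and $w\in W_\af$. Modulo $J$, the coefficient $(\phi\star\psi)(T_w)$ depends on $\phi$ only through its restriction to some finite set $I$. Applying Lemma \ref{l:dense} order by order in $q$, we find a finite sum $\sum f_\lambda Y_\lambda(1)$, with $f_\lambda\in A[q]$, which agrees with $\phi$ on $I$ modulo $J$. By \eqref{eq:mult},
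\[
(\phi\star\psi)(T_w)\equiv\sum f_\lambda\,(Y_\lambda\psi)(T_w)\in A[q]/J.
\]
The rings $R$ and $R_\delta$ are factorial, so each is the intersection of the rings $R_{\mathfrak p}$ containing it. Hence every $N_{u,v}^{w,d}$ lies in $R_\delta$, and it lies in $R$ if $q^c\nmid q^d$. This proves existence and (a).

For (b), extend a second such product to $K_\F[[q]]$ by continuity. It satisfies \eqref{eq:mult} for $\lambda\in P$. The $L_\mu$ with $\mu\in P$ separate the points of $W_\af$, so their $\F$-span restricts onto $\F^I$ for every finite set $I$. The computation above, with $A=\F$, shows that the two products agree. The main uniqueness statement follows, because each $Y_\mu$ is a product of integer powers of the $Y_{-\lambda_i}$.

For (c), note that $(Y_{-\lambda_0}\cO^v)(T_\id)$ is the coefficient of $[v]$ in $y_{-\lambda_0}$. The segment from $x$ to $x-\lambda_0$ crosses one imaginary wall, so $y_{-\lambda_0}=X_{-\lambda_0}\cP_2\Theta\cP_1[\id]$ with $\cP_1,\cP_2$ invertible over $R$. At a primitive $k$-th root of unity, the terms of $\Theta$ of order less than $q^{kc}$ are regular. Modulo regular terms, the coefficient of $q^{kc}$ in $y_{-\lambda_0}$ is therefore the image under $X_{-\lambda_0}\cP_2|_{q=0}$ of
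\[
\frac{1}{(1-p)\cdots(1-p^k)}\sum_{\alpha\text{ long}}p^{kn_\alpha}[t_{k\alpha^\vee}]
\]
for some integers $n_\alpha$. This vector has a pole, and hence so does its image.
\end{proof}

\subsection{A quantum product on $K_T(G/B)[q]$}\label{ss:GB}
We keep $z$ as a variable and set $p=1$. The $T_i$ and the exponentials of level zero act on $\Z[P]=\Z[P\oplus\Z\delta]/\langle p-1\rangle$, with $T_0$ acting as $(1-e^{-\theta})^{-1}(s_\theta-1)$. This action is linear over $R(G)=\Z[P]^W$. So the $Y_\mu$, $\mu\in P$, act $R(G)$-linearly on $\Z[P][z^{\pm1}][[q]]$.

\begin{prop}\label{p:tri}
For $\mu\in P$, the operator $\Delta_\mu Y_\mu$ is polynomial in $q$, and
\[
\Delta_\mu Y_\mu(1)=e^\mu+\sum_\nu f_{\mu\nu}\,e^\nu,\qquad f_{\mu\nu}\in\Z[z^{\pm1}][q].
\]
Every $\nu$ in the sum has $|\nu|<|\mu|$, lies in the convex hull of $W\mu$, and is congruent to $\mu$ modulo the root lattice.
\end{prop}

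\begin{proof}
Since $C_\beta^2=q^{\beta^\vee}$, comparison of degrees gives $B_{\beta,k}^2=0$ for non-simple $\beta$, and $B_{\alpha_i,k}^2=z^kq_i$. So an upward crossing acts by $1+B_{\beta,k}$, divided by $1-z^kq_i$ when $\beta=\alpha_i$. Along the segment from $x$ to $x+\mu$, the product of these denominators is $\Delta_\mu$. By \eqref{eq:aY},
\[
\Delta_\mu Y_\mu=\tau_\mu\circ\Bigl(X_\mu\prod(1\pm B_{\beta,k})\,[\id]\Bigr).
\]
The number of factors with $\beta$ quantum is finite and independent of $N$. This proves polynomiality.

To evaluate at $1$ we take the coefficient of $[\id]$. It is a sum over closed walks $\id=w_0,w_1,\dots,w_r=\id$. Here $w_j=w_{j-1}s_{\beta_j}$, and the wall $(\beta_j,k_j)$ is met at $x_j=x+a_j\mu$, with $0=a_0<a_1<\dots<a_r<a_{r+1}=1$. The empty walk gives $e^\mu$. Since $k_jw_{j-1}\beta_j=w_{j-1}x_j-w_jx_j$, any other walk gives a multiple of $e^\nu$ with
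\[
\nu=\mu+\sum_{j=1}^rk_jw_{j-1}\beta_j=\sum_{j=0}^r(a_{j+1}-a_j)\,w_j\mu .
\]
Modulo $\delta$ this is a convex combination of points of $W\mu$, with positive coefficients. The points $w_0\mu$ and $w_1\mu$ differ modulo $\delta$, because $\pr\mu{\beta_1^\vee}\ne0$. Strict convexity of the norm gives $|\nu|<|\mu|$.
\end{proof}

From \eqref{eq:u} one sees that $\Delta_{\mu+\nu}$ divides $\Delta_\mu\tau_\mu(\Delta_\nu)$, so $\cA$ is a ring. By Theorem \ref{T:main}(a) and Proposition \ref{p:tri}, the rule $u_\mu\mapsto\Delta_\mu Y_\mu$ defines an $R(G)$-linear action of $\cA$ on $\Z[P][z^{\pm1}][q]$. The map
\begin{equation}\label{eq:free}
\cA\longrightarrow\Z[P][z^{\pm1}][q],\qquad a\longmapsto a(1),
\end{equation}
is unitriangular with respect to the norm, hence bijective.

\begin{proof}[Proof of Theorem \ref{T:toda}(a)]
Set $z=1$ and use \eqref{eq:free} to define $a(1)\star_\af f=a(f)$ for $a\in\cA_1$. This is a commutative, associative, $R(G)[q]$-bilinear product on $\Z[P][q]$. Since $K_T(G/B)=R(T)\otimes_{R(G)}\Z[P]$ \cite{KK}, extension of scalars gives
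\begin{equation}\label{eq:tensor}
\QK_{T,\af}(G/B)\cong R(T)\otimes_{R(G)}\cA_1 .
\end{equation}
After completion in $q$, every $Y_\mu$ is a multiplication operator.

Set $q_0=0$. Then the span of the $[w]$ with $w\in W$ is stable under wall crossing, and only roots in $\Pi^+$ act on it. So $Y_{-\omega_i}$ acts on the Schubert basis of $K_T(G/B)$ by the transpose of $X_{-\omega_i}\prod(1-B_{\beta,k})$. Read backwards and translated by $\omega_i$, our segment is a reduced alcove path from the fundamental alcove to its translate by $\omega_i$. Expanding the transpose gives
\[
Y_{-\omega_i}(\cO^w)=\sum_E(-1)^{|E|}\,q^{\mathrm{down}(w,E)}\,e^{\mathrm{wt}(w,E)}\,\cO^{\mathrm{end}(w,E)} .
\]
Here $E$ runs over the subsequences of walls of this alcove path whose roots label a path from $w$ in the quantum Bruhat graph. That path ends at $\mathrm{end}(w,E)$ and has degree $\mathrm{down}(w,E)$, and $\mathrm{wt}(w,E)=-wr_1\cdots r_{|E|}(\omega_i)$, where the $r_j$ are the affine reflections in the chosen walls. By \cite[Theorem 49]{LNS}, with our sign convention for $e^\lambda$, the right side is $L_{-\omega_i}\star\cO^w$ in $\QK_T(G/B)$. By Nakayama's lemma, these operators and their inverses generate $K_T(G/B)[[q_1,\dots,q_n]]$ from $1$. So the two products agree.

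Finally, filter $K(G/B)_\Q[[q]]$ by placing $q^d\cO^w$ in degree $2\he(d)+\ell(w)$. By Theorem \ref{T:main}(e), $Y_{\omega_i}-1$ raises the filtration by one. On the associated graded module $\mathrm H^*(G/B;\Q)[q]$ it induces $\Lambda_{\omega_i}$, with $D_0$ acting as $\partial_{-\theta}$. This is multiplication by the $i$-th Schubert divisor in $\QH^*_\af(G/B)$ \cite[\S7.1]{MM}. Divisors generate $\mathrm H^*(G/B;\Q)$. Hence each element of filtration degree $k$ is a convergent combination of the elements $q^d\prod(Y_{\omega_i}-1)^{b_i}(1)$ with $2\he(d)+\sum b_i\ge k$. So $\star_\af$ respects the filtration, and it induces the product of \cite{MM}.
\end{proof}

\section{The commutativity of the Chevalley operators: proof of Theorem \ref{T:flat}}\label{s:comm}

We reduce the theorem to identities in rank two, and then prove these. The argument uses Proposition \ref{p:inter} but none of the results after it.

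\subsection{Reduction to rank two}
On $M_N$, the transport along a generic path depends only on the gallery of chambers of $\mathcal H_N$ that the path visits. Two galleries with the same ends differ by backtracking and by circuits around faces of codimension two. It suffices to show that each such circuit has trivial transport.

Let $F$ be the affine span of such a face. Choose a point $x$ of the face that lies only on walls containing $F$. Let $\Phi$ be the set of real roots whose coroots take a constant integer value on $F$. It is stable under its own reflections, which generate a dihedral group $W'$. Near $x$ there is a chamber lying above all walls through $x$, and an opposite chamber lying below them all. The two halves of the circuit give two ordered products $\cP'$ and $\cP''$ of downward crossings, taken over all walls containing $F$. These products do not depend on $N$, and we must show that $\cP'=\cP''$.

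\begin{lemma}\label{l:rigid}
If $\cP'[\id]=\cP''[\id]$, then $\cP'=\cP''$.
\end{lemma}

\begin{proof}
Let $x_+$ lie in the upper chamber. By Proposition \ref{p:inter}, if $\cP'-\cP''$ kills $[w]$ in $M_N$ and $\ell(w)<N$, then it kills $s_i^{x_+}[w]$. If $s_iw>w$, then by \eqref{eq:sigma} it kills $(1-e^{\alpha_i})[s_iw]$, and hence $[s_iw]$. By induction it kills every $[w]$ with $\ell(w)\le N$. Now let $N$ grow.
\end{proof}

If $F$ lies in no imaginary wall, we conjugate by $X_x$, which replaces each $B_{\eta,k}$ by $B_\eta$. If $F$ lies in an imaginary wall, we use \eqref{eq:periodic} to move it to the subspace $\alpha^\vee=c=0$ for some $\alpha\in\Pi^+$. So in both cases the real factors are the $1-B_\eta$ with $\eta\in\Phi^+$.

Each coset $wW'$ contains a unique element $\pi$ with $\pi\Phi^+>0$. For $v\in W'$ and $\eta\in\Phi$, the roots $\pi v\eta$ and $v\eta$ have the same sign.

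\subsection{The finite case}
Suppose that the level is not constant on $F$. Then $\Phi$ is a finite root system of rank two, and there is no imaginary factor. List its positive roots $\eta_1,\dots,\eta_r$ in angular order, and let $\kappa$ be a variable. By \cite[Theorem 3.3]{BFP}, applied to the dual root system of $\Phi$ with the multiplicative functions $E_1=q^{\eta^\vee}$ and $E_2=1$, the operators
\[
\widetilde{\sR}_j=1-\kappa\,(1-q^{\eta_j^\vee})^{-1}C_{\eta_j}
\]
on the span of $W'$ satisfy $\widetilde{\sR}_1\cdots\widetilde{\sR}_r=\widetilde{\sR}_r\cdots\widetilde{\sR}_1$. (Inversion in $W'$ converts the left multiplications used there into ours.) By the remark on signs, the same identity holds on the span of each coset. The coefficient of $\kappa^j$ on either side raises degrees by at least $j$. Keep the part that raises them by exactly $j$, and sum over $j$. The result is $\cP'=\cP''$.

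\subsection{The infinite case}
Suppose that the level is constant on $F$. Then $\Phi\subset\pm\alpha+\Z\delta$ for some $\alpha\in\Pi^+$, and $W'$ is infinite. Let $\beta,\gamma$ be the simple roots of $\Phi$. Their sum is a positive multiple of $\delta$, and $\Phi^+$ consists of the roots $\beta_j=\beta+j(\beta+\gamma)$ and $\gamma_j=\gamma+j(\beta+\gamma)$ with $j\ge0$. By Lemma \ref{l:quantum}(b), those with $j\ge1$ are not quantum. Put
\[
U_\beta=\cdots(1-B_{\beta_1})(1-B_{\beta_0}),\qquad V_\gamma=(1-B_{\gamma_0})(1-B_{\gamma_1})\cdots,
\]
and define $U_\gamma$ and $V_\beta$ by exchanging the letters. Then $\cP'=V_\gamma\Theta'U_\beta$ and $\cP''=V_\beta\Theta''U_\gamma$, where $\Theta'$ and $\Theta''$ are the imaginary factors, if there are any.

Let $q_\beta=q^{\beta^\vee}$ if $\beta$ is quantum and $q_\beta=0$ otherwise, and define $q_\gamma$ likewise. By Lemma \ref{l:quantum}, $q_\beta q_\gamma\ne0$ if and only if $\alpha$ is long and $\{\beta,\gamma\}=\{\alpha,\delta-\alpha\}$. In that case $\beta^\vee+\gamma^\vee=c$, so the level of $F$ is an integer. Let $A'$ and $A''$ be the operators $A_\xi$ for the translations $s_\beta s_\gamma$ and $s_\gamma s_\beta$.

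\begin{lemma}\label{l:Z}
We have $\Theta'=Z(1-q_\beta q_\gamma A')$ and $\Theta''=Z(1-q_\beta q_\gamma A'')$, where $Z$ is an $s_\alpha$-invariant series in the $A_\xi$. If the level of $F$ is not an integer, then $Z=1$.
\end{lemma}

\begin{proof}
If the level is not an integer, then $\Theta'=\Theta''=1$ and $q_\beta q_\gamma=0$. Otherwise $F$ is the subspace $\alpha^\vee=c=0$, and we may take $\beta=\alpha$ and $\gamma=\delta-\alpha$. By \eqref{eq:transl}, $A'=A_{-\alpha^\vee}$ and $A''=A_{\alpha^\vee}$. Let $Z$ be given by \eqref{eq:theta} at the point $x\in F$. It is $s_\alpha$-invariant because $s_\alpha x=x$. If $\alpha$ is short, then $\Theta'=\Theta''=Z$ and $q_\beta q_\gamma=0$.

Let $\alpha$ be long. The factor $\Theta'$ is taken at a point near $x$ where $\alpha^\vee$ is negative. Compared with $Z$, only the ceiling for the root $-\alpha$ changes, from $0$ to $1$. Since $\exp_p(pu)=(1-u)\exp_p(u)$, we get $\Theta'=Z(1-q^cA_{-\alpha^\vee})$. The case of $\Theta''$ is symmetric.
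\end{proof}

For $j\ge1$ the operator $B_{\beta_j}$ kills $[\id]$ and $[s_\beta]$, so $U_\beta[\id]=[\id]-q_\beta[s_\beta]$. Also $q_\beta q_\gamma A'[s_\beta]=0$, by Lemma \ref{l:quantum}(c). Hence
\begin{equation}\label{eq:half}
\cP'[\id]=V_\gamma Z\bigl([\id]-q_\beta[s_\beta]-q_\beta q_\gamma[s_\beta s_\gamma]\bigr),
\end{equation}
and $\cP''[\id]$ is obtained by exchanging $\beta$ and $\gamma$. By Lemmas \ref{l:rigid} and \ref{l:Z} and linearity in $Z$, the next lemma completes the proof of Theorem \ref{T:flat}.

\begin{lemma}
Let $m=\pr\alpha\xi\ge0$, where $\xi=0$ if the level of $F$ is not an integer. Let $Z=A_\xi+A_{s_\alpha\xi}$ if $m>0$, and $Z=A_\xi$ if $m=0$. Then the right side of \eqref{eq:half} is symmetric in $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
Everything takes place in the coset $t_\xi W'=\pi W'$. Let $\ell'$ be the length function of $W'$. Let $\bb_j$ and $\bg_j$ be the basis vectors $[\pi v]$ with $\ell'(v)=j$ and with $v$ ending in $s_\beta$ and $s_\gamma$ respectively. Put $\bs_j=\bb_j+\bg_j$ for $j\ge1$, and $\bs_0=\bb_0=\bg_0=[\pi]$. If $m>0$, take $\beta=\alpha$. The inversions of $t_\xi$ in $\Phi^+$ are then $\beta_0,\dots,\beta_{m-1}$, and those of $t_{s_\alpha\xi}$ are $\gamma_0,\dots,\gamma_{m-1}$. Therefore $[t_\xi]=\bb_m$ and $[t_{s_\alpha\xi}]=\bg_m$. The two elements have the same length $l$ in $W_\af$.

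We first compute with the quantum Bruhat graph of $W'$, and then pass to leading terms. For $\eta\in\Phi^+$ put
\[
\widetilde B_\eta[\pi v]=\begin{cases}[\pi vs_\eta]&\text{if }\ell'(vs_\eta)=\ell'(v)-1,\\
q_\eta[\pi vs_\eta]&\text{if }\eta\in\{\beta,\gamma\}\text{ and }v\eta>0,\\
0&\text{otherwise.}\end{cases}
\]
This operator raises degrees by at least one, and its part of degree exactly one is $B_\eta$. Indeed, a chain in the Bruhat order of $W'$ gives a chain in $\pi W'$, so a step that lowers $\ell$ by one also lowers $\ell'$ by one.

Let $\widetilde V_\gamma=(1-\kappa\widetilde B_{\gamma_0})(1-\kappa\widetilde B_{\gamma_1})\cdots$. The only nonzero values involved are
\[
\widetilde B_{\gamma_j}\bg_{j+1}=\bg_j\quad(j\ge1),\qquad
\widetilde B_\gamma\bg_j=\bb_{j-1}\quad(j\ge1),\qquad
\widetilde B_\gamma\bb_j=q_\gamma\bg_{j+1}\quad(j\ge0).
\]
With $\mathbf r_j=\sum_{i=0}^{j-1}(-\kappa)^{j-i}\bs_i$, it follows that
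\[
\widetilde V_\gamma\bb_j=\bb_j-\kappa q_\gamma\bg_{j+1}\quad(j\ge0),\qquad
\widetilde V_\gamma\bg_j=\bg_j+\mathbf r_j\quad(j\ge1).
\]
For $\mathbf u=\bs_m-\kappa q_\beta\bb_{m+1}-\kappa^2q_\beta q_\gamma\bg_{m+2}$, the two multiples of $\bg_{m+2}$ in $\widetilde V_\gamma\mathbf u$ cancel, and
\begin{equation}\label{eq:sym}
\widetilde V_\gamma\mathbf u=\bs_m+\mathbf r_m-\kappa\,(q_\beta\bb_{m+1}+q_\gamma\bg_{m+1})-\kappa^2q_\beta q_\gamma\,\mathbf r_{m+2}.
\end{equation}
This is symmetric in $\beta$ and $\gamma$.

Consider polynomials $\sum\kappa^j\mathbf v_j$ in which every term of $\mathbf v_j$ has degree at least $j-l$. For such a polynomial, let $\ini(\sum\kappa^j\mathbf v_j)$ be the sum over $j$ of the parts of $\mathbf v_j$ of degree exactly $j-l$. The vector $\mathbf u$ is of this kind, and $\ini(\widetilde V_\gamma\mathbf u)=V_\gamma\ini(\mathbf u)$. In view of \eqref{eq:sym}, it remains to check that
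\[
\ini(\mathbf u)=Z\bigl([\id]-q_\beta[s_\beta]-q_\beta q_\gamma[s_\beta s_\gamma]\bigr).
\]
The set $\{t_\xi,t_{s_\alpha\xi}\}$ is stable under conjugation by $W'$. So for $v\in W'$, the vector $Z[v]$ is the sum of the $[tv]$ over the $t$ in this set with $\ell(tv)=l+\ell(v)$. For $v=\id$ we get $\bs_m$. If $m>0$, then $\ell(t_\xi s_\beta)<l$. In that case $t_\xi$ contributes nothing for $v=s_\beta$, and by Lemma \ref{l:quantum}(c) it contributes nothing for $v=s_\beta s_\gamma$ when $q_\beta q_\gamma\ne0$. For every $m\ge0$, the element $t_{s_\alpha\xi}$ contributes $-q_\beta\bb_{m+1}$ and $-q_\beta q_\gamma\bg_{m+2}$, each exactly when the lengths add. This happens exactly when their degrees are $1-l$ and $2-l$ respectively.
\end{proof}

\section{The relativistic periodic Toda lattice and relations in $\QK_{T,\af}(G/B)$}

The bijection \eqref{eq:free} produces the Hamiltonians and the relations at once.

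\begin{proof}[Proof of Theorem \ref{T:toda}(b)]
For $f\in R(G)$, let $H_f\in\cA$ be the unique element with $H_f(1)=f$ in the action of \S\ref{ss:GB}. This action is $R(G)$-linear, so $H_fH_g(1)=H_f(g)=fg$. Hence $H_fH_g=H_{fg}$, and $f\mapsto H_f$ is an injective ring homomorphism. The operators $H_i:=H_{\chi_i}$ therefore commute and are algebraically independent. At $z=1$ this homomorphism is the $R(G)$-algebra structure of $\cA_1$ in \eqref{eq:tensor}. Since $R(G)=\Z[\chi_1,\dots,\chi_n]$, the presentation follows.

The shape of $H_i$ is obtained by inverting the unitriangular matrix of Proposition \ref{p:tri}. If $\omega_i$ is minuscule, no $\nu$ satisfies the conditions of that proposition for $\mu\in W\omega_i$. Then $u_\mu(1)=e^\mu$, and $H_i=\sum_{\mu\in W\omega_i}u_\mu$.
\end{proof}

\begin{remark}\label{r:limit}
Make the substitution of Theorem \ref{T:main}(e), and put $\nabla_i=\hbar\partial_{\omega_i}+\Lambda_{\omega_i}$. The leading term of $H_f$ in $\epsilon$ is a nonzero differential operator $\mathcal D(q,\hbar\partial,\hbar)$. Its terms of lowest order in $q$ show that $\mathcal D(q,\nabla,\hbar)(1)\ne0$. So this element is the leading term of $f$, and it determines $\mathcal D$. Now $\nabla_i\nabla_j(1)=\omega_i\omega_j+\delta_{ij}q_i+m_im_jq_0$. If $f\in R(G)\otimes\Q$ has leading term $\sum(\alpha_i^\vee|\alpha_j^\vee)\omega_i\omega_j$, we obtain
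\[
\mathcal D=\hbar^2\sum_{i,j=1}^n(\alpha_i^\vee|\alpha_j^\vee)\,\partial_{\omega_i}\partial_{\omega_j}-(\theta^\vee|\theta^\vee)q_0-\sum_{i=1}^n(\alpha_i^\vee|\alpha_i^\vee)q_i .
\]
This is the dual periodic Toda Hamiltonian of \cite{MM}, and the leading terms of all the $H_g$ commute with it.
\end{remark}

\section{Examples}

We end by writing out the imaginary correction in rank one and the relations in type $A$.

\begin{example}
Let $G=\mathrm{SL}_2$, so that $q^c=q_0q_1$ and $t_{\alpha_1^\vee}=s_0s_1$. The operators $\Lambda_i=\lambda_i+q_iD_i$ satisfy
\[
[\Lambda_0,\Lambda_1]=q_0q_1(D_0D_1-D_1D_0),
\]
which is the failure of commutativity observed in \cite{MM}. Theorem \ref{T:main}(e) adds $q_0q_1E$ to both operators, where $E=\delta^{-1}(D_0D_1+D_1D_0)$. The element $E$ commutes with $D_0$ and $D_1$, and $[E,\lambda_1-\lambda_0]=D_1D_0-D_0D_1$. So the corrected operators commute.
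\end{example}

\begin{example}
Let $G=\mathrm{SL}_{n+1}$. Let $\varepsilon_i$ be the weights of the standard representation, with indices modulo $n+1$. All fundamental weights are minuscule, so
\[
H_k=\sum_{\substack{I\subset\Z/(n+1)\\|I|=k}}\ \prod_{i\in I,\ i+1\notin I}(1-zq_i)\ \prod_{i\in I}\tau_{\varepsilon_i}\qquad(1\le k\le n).
\]
Up to a gauge transformation, these are the periodic Hamiltonians of \cite{Ru}. For $n=1$ we get $L_{\omega_1}\star_\af L_{-\omega_1}=(1-q_0)(1-q_1)$. In non-equivariant $K$-theory $L_{\pm\omega_1}=1\pm\cO^{s_1}$, and this relation becomes
\[
\cO^{s_1}\star_\af\cO^{s_1}=q_0+q_1-q_0q_1 .
\]
Its part of lowest degree is the relation $\sigma_1\star_\af\sigma_1=q_0+q_1$ of $\QH^*_\af(\mathbb P^1)$.
\end{example}

\end{document}
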